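\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}

\newcommand{\ThAE}{\mathrm{Th}_{\forall\exists}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that hyperbolicity is a first-order invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Sela in the torsion-free case and of Andr\'e in general, a finitely generated group elementarily equivalent to a hyperbolic group is hyperbolic. We give a short proof, which uses neither towers nor the co-Hopf property. It requires only that the $\forall\exists$-sentences true in the hyperbolic group be true in the other group. The method also recovers Andr\'e's theorems on cubulable hyperbolic groups and on subgroups of hyperbolic groups.
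\end{abstract}

\maketitle

\section{Introduction}

Tarski's question on the elementary equivalence of non-abelian free groups was settled by Sela \cite{Sel06} and by Kharlampovich and Myasnikov \cite{KM06}. Sela went on to study torsion-free hyperbolic groups, and found that first-order logic recognizes them among finitely generated groups (\cite{Sel09}, Theorem 7.10). Andr\'e \cite{And20} removed the restriction on torsion.

\begin{te}[Sela, Andr\'e]\label{SA}
If two finitely generated groups are elementarily equivalent and one of them is hyperbolic, then so is the other.
\end{te}

Write $\ThAE(G)$ for the set of sentences $\forall\mathbf{x}\,\exists\mathbf{y}\ \theta(\mathbf{x},\mathbf{y})$, with $\theta$ quantifier-free, that are true in $G$. Andr\'e obtains the conclusion as soon as the two groups have the same $\forall\exists$-theory. Our purpose is to give a short proof of this result. It turns out that one inclusion between the theories is enough.

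\begin{te}\label{main}
Let $G$ be a finitely generated group. If $\ThAE(\Gamma)\subset\ThAE(G)$ for some hyperbolic group $\Gamma$, possibly with torsion, then $G$ is hyperbolic.
\end{te}

A group is \emph{cubulable} if it acts geometrically on a $\mathrm{CAT}(0)$ cube complex. The same argument gives the next statement, which Andr\'e proves when the two $\forall\exists$-theories are equal.

\begin{te}\label{cube}
In Theorem \ref{main}, if $\Gamma$ is cubulable, then so is $G$.
\end{te}

With one more lemma, we also recover the following.

\begin{te}[Andr\'e]\label{sub}
Let $G$ be a finitely generated group. If $\ThAE(\Gamma)\subset\ThAE(G)$ for some subgroup $\Gamma$ of a hyperbolic group, then $G$ is isomorphic to a subgroup of a hyperbolic group.
\end{te}

\subsection*{Strategy of proof}
Consider first the case where $G$ is one-ended and its JSJ splitting is a single rigid vertex. By the shortening argument, every homomorphism $G\to\Gamma$ kills an element of a fixed finite set $F\subset G\setminus\{1\}$, or is conjugate to one of finitely many embeddings $\varphi_i:G\to\Gamma$. The conjugacy class of $\varphi_i$ cannot be named without constants. However, a conjugation is in particular a homomorphism defined on $\Gamma$, and one can quantify over those. The statement
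\begin{quote}
every homomorphism $G\to X$ kills an element of $F$, or is equal to $h\circ\varphi_i$ for some $i$ and some homomorphism $h:\Gamma\to X$
\end{quote}
is expressed by a $\forall\exists$-sentence. It is true for $X=\Gamma$, hence for $X=G$. Applied to the identity of $G$, it shows that $G$ is a retract of $\Gamma$. So $G$ is hyperbolic.

In general, we apply the same reasoning to a finitely generated subgroup $L$ of $G$ and a rigid vertex group $V$ of a one-ended factor of $L$. Either the inclusion of $V$ into $G$ factors through $\Gamma$, or $V$ survives in a proper quotient of $L$ that is again a subgroup of $G$ (Proposition \ref{key}). Now suppose that $G$ is not hyperbolic, and choose $L$ containing a non-hyperbolic subgroup $H$ that is \emph{undistorted in $G$}, with $L$ minimal with respect to quotients. The combination theorem allows us to take $H$ inside some $V$. The second alternative then contradicts minimality. The first makes $H$ an undistorted subgroup of $\Gamma$, hence a hyperbolic group.

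\subsection*{Some remarks on earlier work}
The proofs in \cite{Sel09} and \cite{And20} present both groups as towers, or quasi-towers, over smaller groups called cores, and then compare the cores. Guirardel, Levitt and Sklinos \cite{GLS20} give a systematic account of this theory for torsion-free groups. That approach yields structural information which ours does not. In exchange, we have no need for preretractions, pinched curves on orbifolds, torsion-saturated overgroups, the co-Hopf property, or the finite generation of abelian subgroups of limit groups. Apart from textbook facts, Theorem \ref{main} depends on five results, all of which are also inputs to \cite{And20}: equational noetherianity, accessibility over finite groups, the JSJ splitting, the shortening argument and the combination theorem. They are stated in Section \ref{prelim}.

Several ideas below are borrowed. Transferring a consequence of the shortening argument by a $\forall\exists$-sentence, and then applying it to an inclusion map, is a technique of Sela and Perin \cite{Sel09,Per11} which is central in \cite{And20}. Induction on proper quotients, coupled with the combination theorem, is modelled on Sela's analysis of limit groups \cite{Sel01}. Andr\'e observes that this analysis suffices when all finitely generated subgroups of $\Gamma$ are hyperbolic, and Ould Houcine and Vallino \cite{OV11} use it to show that algebraic closures in torsion-free hyperbolic groups are quasi-convex. The pigeonhole sentence in Proposition \ref{vc} is a variant of one in \cite{And20}. What we add is the factorization through $\Gamma$, and the use of undistorted subgroups to exploit it.

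\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{prelim}

Throughout the paper, $\Omega$ is a hyperbolic group, $\Gamma$ is a subgroup of $\Omega$, and $G$ is a finitely generated group such that
\[\ThAE(\Gamma)\subset\ThAE(G).\]
For Theorems \ref{main} and \ref{cube} we take $\Omega=\Gamma$.

Universal sentences count as $\forall\exists$-sentences, and finite groups count as virtually cyclic. Trees are simplicial, and groups act on them without inversions. We write $\iota_g$ for the conjugation $x\mapsto gxg^{-1}$. A subgroup of a finitely generated group is \emph{undistorted} if it is finitely generated and its inclusion is a quasi-isometric embedding. This relation is transitive.

We use freely the following facts about a hyperbolic group (see \cite{BH99}, Chapter III.$\Gamma$). Its undistorted subgroups are exactly its quasi-convex subgroups, and they are hyperbolic. Its finite subgroups have bounded order. If $g$ has infinite order, then $\langle g\rangle$ is undistorted and has finite index in its commensurator, and $g^p$ is conjugate to $g^q$ only if $p=\pm q$.

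\subsection{Homomorphisms and first-order formulas}

\begin{te}[Sela \cite{Sel09}, Reinfeldt--Weidmann \cite{RW19}]\label{noeth}
In a hyperbolic group, every system of equations in finitely many variables has the same solutions as one of its finite subsystems.
\end{te}

Let $L$ be a group generated by a finite tuple $\mathbf{s}$. By this theorem, there is a finite system $\Sigma_L$ of relations of $\mathbf{s}$ such that, for every relation $w$ of $\mathbf{s}$, the sentence $\forall\mathbf{x}\ (\Sigma_L(\mathbf{x})=1\Rightarrow w(\mathbf{x})=1)$ holds in $\Omega$. Being universal, it holds in $\Gamma$ and in $G$. So, for $X=\Gamma$ and for $X=G$, the map $f\mapsto f(\mathbf{s})$ identifies $\Hom(L,X)$ with the set of solutions of $\Sigma_L$ in $X$. This allows us to quantify over homomorphisms defined on $L$. For $g\in L$, we denote by $g(\mathbf{x})$ a word such that $g(\mathbf{s})=g$.

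\begin{lemme}\label{res}
For every finite set $W\subset G\setminus\{1\}$, some homomorphism $G\to\Gamma$ kills no element of $W$.
\end{lemme}

\begin{proof}
The sentence $\forall\mathbf{x}\ (\Sigma_G(\mathbf{x})=1\Rightarrow\bigvee_{g\in W}g(\mathbf{x})=1)$ is false in $G$, hence in $\Gamma$.
\end{proof}

In particular, the finitely generated subgroups of $G$ are $\Omega$-limit groups, that is, they are fully residually $\Omega$. The descending chain condition takes the following form.

\begin{lemme}\label{dcc}
Every non-empty set $\mathcal{L}$ of finitely generated subgroups of $G$ has a member $L$ such that every homomorphism $f:L\to G$ with $f(L)\in\mathcal{L}$ is injective.
\end{lemme}

\begin{proof}
Otherwise there is an infinite sequence $L_0\to L_1\to\cdots$ of non-injective epimorphisms between members of $\mathcal{L}$. Let $L_\infty$ be its direct limit, and for $n\leq\infty$ let $\mathbf{s}_n$ be the image in $L_n$ of a finite generating tuple of $L_0$. The system $\Sigma_{L_\infty}$ is finite, so $\mathbf{s}_n$ satisfies it for some finite $n$. Since $L_n\subset G$, the assignment $\mathbf{s}_\infty\mapsto\mathbf{s}_n$ defines a homomorphism, which is inverse to $L_n\to L_\infty$. Hence $L_n\to L_{n+1}$ is injective, a contradiction.
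\end{proof}

\subsection{Virtual cyclicity of commensurators}

For $g\in G$ of infinite order, let $E(g)$ be the commensurator of $\langle g\rangle$ in $G$. It consists of the elements $x$ such that $xg^px^{-1}=g^q$ for some non-zero integers $p,q$.

\begin{prop}\label{vc}
The finite subgroups of $G$ have bounded order. If $g\in G$ has infinite order, then $\langle g\rangle$ is undistorted in $G$ and $E(g)$ is virtually cyclic. Every abelian subgroup of $G$ is virtually cyclic.
\end{prop}

\begin{proof}
Let $N$ be a common multiple of the orders of the finite subgroups of $\Omega$. By Lemma \ref{res}, finite subgroups of $G$ embed into $\Gamma$. So an element $x$ of $\Gamma$ or of $G$ has infinite order if and only if $x^N\neq 1$. By the same lemma, given a finite subset of $G$, there is a homomorphism $G\to\Gamma$ that is injective on it and preserves the orders of its elements.

Let $f:G\to\Gamma$ be any homomorphism such that $f(g)$ has infinite order. Since $f$ is Lipschitz as a map to $\Omega$, and $\langle f(g)\rangle$ is undistorted in $\Omega$, the group $\langle g\rangle$ is undistorted in $G$. Applying $f$ also shows that $xg^px^{-1}=g^q$ forces $p=\pm q$. Hence the group $E^+$ of elements that commute with a non-trivial power of $g$ has index at most $2$ in $E(g)$. The group $f(E^+)$ is virtually cyclic with infinite center, so it maps onto $\Z$ with finite kernel. Let $\chi_f:E^+\to\Z$ be the resulting epimorphism. Then $\chi_f(x)=0$ if and only if $f(x)$ has finite order, and $f(\ker\chi_f)$ has at most $N$ elements.

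\smallskip
\textbf{Step 1: $E^+$ does not map onto $\Z^2$.} Let $k=N+1$. In $\Gamma$, the centralizer of an element of infinite order has the form $K\rtimes\langle t\rangle$ with $|K|\leq N$, and $\langle t^k\rangle$ has index at most $kN<k^2$ in it. So $\Gamma$ satisfies
\[\forall u\,\forall x_1\ldots\forall x_{k^2}\,\exists y\ \Big(u^N\neq1\wedge\bigwedge_i[x_i,u]=1\Big)\Rightarrow\Big([y,u]=1\wedge\bigvee_{i\neq j}x_i=x_jy^k\Big),\]
and so does $G$. Any $k^2$ elements of $E^+$ commute with a common non-trivial power $u$ of $g$, so two of them differ by the $k$-th power of an element of $E^+$. Thus $E^+$ does not map onto $(\Z/k\Z)^2$.

\smallskip
\textbf{Step 2: $\ker\chi_f$ is finite.} Suppose that $h\in\ker\chi_f$ has infinite order, and choose $f':G\to\Gamma$ such that $f'(g)$ and $f'(h)$ have infinite order. Then $(\chi_f,\chi_{f'})$ sends $g$ and $h$ to independent vectors of $\Z^2$, contrary to Step 1. So $\ker\chi_f$ is a torsion group. If it had $N+1$ distinct elements, we could choose $f'$ injective on them, with $f'(g)$ of infinite order. These elements would lie in $\ker\chi_{f'}$, whose image under $f'$ has at most $N$ elements. This is impossible.

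\smallskip
Hence $E^+$ and $E(g)$ are virtually cyclic. Finally, an abelian subgroup of $G$ either contains an element $g$ of infinite order and lies in $E(g)$, or is locally finite and has order at most $N$.
\end{proof}

\subsection{Splittings and the shortening argument}\label{jsj}

Let $L$ be a finitely generated subgroup of $G$. Its finite subgroups have bounded order, so by Linnell's accessibility theorem \cite{Lin83} it acts cocompactly on a tree with finite edge stabilizers, and with vertex stabilizers that are finite or one-ended (and finitely generated). We fix such a \emph{Stallings--Dunwoody tree}, and call its infinite vertex stabilizers the \emph{one-ended factors} of $L$.

We say that a finitely generated group is \emph{finite-by-Fuchsian} if its quotient by some finite normal subgroup is a discrete, possibly trivial, group of isometries of $\mathbb{H}^2$. This quotient is virtually free or virtually a closed surface group of genus at least $2$. So finite-by-Fuchsian groups are hyperbolic. Their finitely generated subgroups are again finite-by-Fuchsian.

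A one-ended factor $A$ of $L$ is a one-ended $\Omega$-limit group whose abelian subgroups are virtually cyclic. Such a group has a canonical JSJ splitting over virtually cyclic groups with infinite center (Guirardel--Levitt \cite{GL17}, Section 9). This is a cocompact action on a tree $T_A$, possibly a point, with an invariant set of vertices called QH vertices. We need only the following properties.
\begin{itemize}
\item[(J1)] Edge stabilizers are infinite and virtually cyclic.
\item[(J2)] Stabilizers of QH vertices are finite-by-Fuchsian.
\item[(J3)] The stabilizers of two distinct edges at a QH vertex have finite intersection.
\end{itemize}
Property (J3) is used only for Theorem \ref{sub}.

Let $\Mod(A)$ be the group of automorphisms of $A$ that agree with a conjugation on each non-QH vertex stabilizer and on each finite subgroup. It contains the usual modular group. The next theorem is the shortening argument of Sela \cite{Sel09} and Reinfeldt--Weidmann \cite{RW19}, in the form in which it is also quoted in Section 2 of \cite{And20}.

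\begin{te}[Sela, Reinfeldt--Weidmann]\label{short}
Let $A$ be a one-ended $\Omega$-limit group whose abelian subgroups are virtually cyclic. There are a finite set $F\subset A\setminus\{1\}$ and a finite, possibly empty, set $\Phi$ of embeddings $A\to\Omega$ such that the following holds for every homomorphism $f:A\to\Omega$.
\begin{itemize}
\item If $f$ is not injective, then $f\circ\sigma$ kills an element of $F$ for some $\sigma\in\Mod(A)$.
\item If $f$ is injective, then $f=\iota_\gamma\circ\varphi\circ\sigma$ for some $\gamma\in\Omega$, $\varphi\in\Phi$ and $\sigma\in\Mod(A)$.
\end{itemize}
\end{te}

\begin{rque}\label{extend}
If $A$ is a one-ended factor of $L$, every $\sigma\in\Mod(A)$ extends to an automorphism of $L$ in the standard way. View $L$ as the fundamental group of the Stallings--Dunwoody graph of groups, based at the vertex carrying $A$. For each oriented edge $e$ leaving this vertex, $\sigma$ agrees on the finite group of $e$ with the conjugation by some $a_e\in A$. Put $a_e=1$ for the other oriented edges. The extension is induced by $\sigma$ on $A$, the identity on the other vertex groups, and $e\mapsto a_e\,e\,a_{\bar e}^{-1}$ on edges.
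\end{rque}

\subsection{Distortion and hyperbolicity of vertex groups}

An action on a tree is \emph{acylindrical} if all sufficiently long segments have finite pointwise stabilizer. We use the following case of the combination theorem \cite{BF92} (see also \cite{Bes22}, Section 2.7).

\begin{te}[Bestvina--Feighn]\label{BF}
A group that acts cocompactly and acylindrically on a tree, with hyperbolic vertex stabilizers and virtually cyclic edge stabilizers, is hyperbolic.
\end{te}

The next lemma is folklore; for hyperbolic groups, see \cite{Bow98}, Proposition 1.2. We need it for groups that are not yet known to be hyperbolic, so we give a proof.

\begin{lemme}\label{undist}
Let $H$ be a finitely generated group acting on a tree. If the edge stabilizers are undistorted in $H$, then so are the vertex stabilizers.
\end{lemme}

\begin{proof}
Fix a vertex $v$ and a finite symmetric generating set $S$ of $H$, with word length $|\cdot|$. Let $D$ be the union of the segments $[v,sv]$ for $s\in S$, and let $\mathcal{E}$ be the finite set of oriented edges of $D$ with origin in $H\cdot v$. Write each $e\in\mathcal{E}$ as $t_e\hat e$, where $t_e\in H$, and $\hat e$ is an edge with origin $v$ that depends only on the $H$-orbit of $e$. Let $C\geq0$ be a bound for the lengths $|t_e|$. Let $U\subset H_v$ be a finite symmetric set containing all elements of $H_v$ of length at most $2C+1$, and generators of each $H_{\hat e}$. By hypothesis, there is $\lambda\geq1$ such that every element $a$ of every $H_{\hat e}$ is a product of at most $\lambda|a|$ elements of $U$.

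Let $h=s_1\cdots s_n\in H_v$ with $s_i\in S$, and put $h_i=s_1\cdots s_i$ for $0\leq i\leq n$. When $h_iv\neq v$, let $d_i$ be the first oriented edge of $[v,h_iv]$. Call $i$ \emph{special} unless $d_{i-1}$, $d_i$ and $d_{i+1}$ are all defined and equal. To each special $i$ we associate $a_i\in H_v$ with $|h_i^{-1}a_i|\leq C$, as follows. If $h_iv=v$, let $a_i=h_i$. Otherwise, $d_i$ separates $h_iv$ from $h_{i-1}v$ or from $h_{i+1}v$, so it lies in $h_iD$. Then $e=h_i^{-1}d_i$ belongs to $\mathcal{E}$, and we let $a_i=h_it_e$. This element sends $\hat e$ to $d_i$, so it fixes $v$.

Let $i<j$ be consecutive special indices. We have $|a_i^{-1}a_j|\leq j-i+2C$. If $j=i+1$, then $a_i^{-1}a_j\in U$. If $j>i+1$, then $d_i=d_j$, and $a_i$ and $a_j$ send the same edge $\hat e$ to $d_i$, so $a_i^{-1}a_j\in H_{\hat e}$. In both cases, $a_i^{-1}a_j$ is a product of at most $\lambda(2C+1)(j-i)$ elements of $U$. As $a_0=1$ and $a_n=h$, the element $h$ is a product of at most $\lambda(2C+1)n$ elements of $U$. So $H_v$ is generated by $U$ and is undistorted.
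\end{proof}

\begin{prop}\label{descent}
Let $H$ be a finitely generated subgroup of $G$ acting on a tree with virtually cyclic edge stabilizers. Then the vertex stabilizers are undistorted in $H$. If they are all hyperbolic, then $H$ is hyperbolic.
\end{prop}

\begin{proof}
By Proposition \ref{vc}, edge stabilizers are undistorted in $G$, hence in $H$. So the first assertion follows from Lemma \ref{undist}.

For the second, pass to an invariant subtree on which the finitely generated group $H$ acts cocompactly. By Theorem \ref{BF}, it suffices to check acylindricity. Let $e$ be an edge with infinite stabilizer, and let $g\in H_e$ have infinite order. The commensurator of $H_e$ in $H$ is $E(g)\cap H$. By Proposition \ref{vc}, it contains $H_e$ with finite index $n_e$, and $n_e$ depends only on the orbit of $e$. If $g$ also fixes $he$, with $h\in H$, then $g$ and $hgh^{-1}$ both lie in the virtually cyclic group $H_{he}$, so $h\in E(g)$. Hence $g$ fixes at most $n_e$ edges in the orbit of $e$. Summing over the finitely many orbits gives a uniform bound on the number of edges fixed by an element of infinite order. The stabilizer of any longer segment is virtually cyclic and torsion, hence finite.
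\end{proof}

\section{How to factor through $\Gamma$ using first-order logic}

The following proposition is the key step.

\begin{prop}\label{key}
Suppose that $\Gamma$ is hyperbolic. Let $L$ be a finitely generated subgroup of $G$, let $A$ be a one-ended factor of $L$, and let $V$ be the stabilizer of a non-QH vertex of $T_A$. Then at least one of the following holds:
\begin{enumerate}
\item some non-injective homomorphism $L\to G$ restricts to the identity on $V$;
\item there are homomorphisms $\varphi:V\to\Gamma$ and $h:\Gamma\to G$ such that $h\circ\varphi$ is the inclusion of $V$ into $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ and $\Phi$ be given by Theorem \ref{short}, with $\Omega=\Gamma$. Consider the following statement about a group $X$.
\begin{itemize}
\item[$(\ast)$] For every homomorphism $f:L\to X$, either there is a homomorphism $f':L\to X$ that agrees with $f$ on $V$ and kills an element of $F$, or there are $\varphi\in\Phi$ and a homomorphism $h:\Gamma\to X$ such that $h\circ\varphi$ agrees with $f$ on $V$.
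\end{itemize}

\smallskip
\textbf{Step 1: $(\ast)$ holds for $X=\Gamma$.} Apply Theorem \ref{short} to $f_{|A}$. Composing the resulting $\sigma$ with an inner automorphism of $A$ preserves both conclusions of that theorem, up to changing $\gamma$. So we may assume that $\sigma$ is the identity on $V$. If $f_{|A}$ is not injective, extend $\sigma$ to $L$ by Remark \ref{extend} and take $f'=f\circ\sigma$. If $f_{|A}$ is injective, take $h=\iota_\gamma$.

\smallskip
\textbf{Step 2: $(\ast)$ holds for $X=G$.} By Proposition \ref{descent}, $V$ has a finite generating set $B$. Fix finite generating tuples of $L$ and $\Gamma$. For $\varphi\in\Phi$ and $b\in B$, let $w_{\varphi,b}$ be a word representing $\varphi(b)$ in the generators of $\Gamma$. Define
\begin{align*}
\alpha(\mathbf{x},\mathbf{y})&:\quad \Sigma_L(\mathbf{y})=1\ \wedge\ \Big(\bigwedge_{b\in B}b(\mathbf{y})=b(\mathbf{x})\Big)\ \wedge\ \Big(\bigvee_{g\in F}g(\mathbf{y})=1\Big),\\
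\beta(\mathbf{x},\mathbf{z})&:\quad \Sigma_\Gamma(\mathbf{z})=1\ \wedge\ \Big(\bigvee_{\varphi\in\Phi}\ \bigwedge_{b\in B}w_{\varphi,b}(\mathbf{z})=b(\mathbf{x})\Big).
\end{align*}
Both for $X=\Gamma$ and for $X=G$, statement $(\ast)$ says exactly that $X$ satisfies
\[\forall\mathbf{x}\,\exists\mathbf{y}\,\exists\mathbf{z}\quad \Sigma_L(\mathbf{x})=1\Rightarrow\big(\alpha(\mathbf{x},\mathbf{y})\vee\beta(\mathbf{x},\mathbf{z})\big).\]
This $\forall\exists$-sentence is true in $\Gamma$ by Step 1, so it is true in $G$.

\smallskip
The proposition is $(\ast)$ applied to the inclusion of $L$ into $G$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Being hyperbolic}

Theorem \ref{main}, and with it Theorem \ref{SA}, is the case of the following statement where $\mathcal{C}$ is the class of all hyperbolic groups.

\begin{te}\label{class}
Suppose that $\Gamma$ is hyperbolic. Let $\mathcal{C}$ be a class of hyperbolic groups, closed under isomorphism, that contains
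\begin{itemize}
\item[(C1)] the quasi-convex subgroups of $\Gamma$;
\item[(C2)] the finite-by-Fuchsian groups;
\item[(C3)] every hyperbolic group that acts on a tree with virtually cyclic edge stabilizers, and with quasi-convex vertex stabilizers belonging to $\mathcal{C}$.
\end{itemize}
Then $G$ belongs to $\mathcal{C}$.
\end{te}

\begin{proof}
Call a subgroup of $G$ \emph{bad} if it is undistorted in $G$ and does not belong to $\mathcal{C}$. If a bad subgroup $H$ acts on a tree with virtually cyclic edge stabilizers, then some vertex stabilizer is bad. Indeed, by Proposition \ref{descent}, the vertex stabilizers are undistorted in $H$, hence in $G$. If they all belonged to $\mathcal{C}$, then $H$ would be hyperbolic by the same proposition, and would belong to $\mathcal{C}$ by (C3).

Suppose that $G\notin\mathcal{C}$, so that $G$ is bad. Let $\mathcal{L}$ be the set of finitely generated subgroups of $G$ that contain a bad subgroup, and let $L\in\mathcal{L}$ be given by Lemma \ref{dcc}.

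Let a bad subgroup of $L$ act on the Stallings--Dunwoody tree of $L$. We obtain a bad subgroup that fixes a vertex. It is infinite by (C2), so it lies in a one-ended factor $A$ of $L$. Letting it act on $T_A$, we obtain a bad subgroup $H$ contained in a vertex stabilizer $V$ of $T_A$. By (J2) and (C2), this vertex is not QH. So Proposition \ref{key} applies.

In case (1), there is a non-injective homomorphism $L\to G$ whose image contains $H$, and therefore belongs to $\mathcal{L}$. This contradicts the choice of $L$.

In case (2), fix word lengths on $H$, $G$ and $\Gamma$. Since $H$ is undistorted in $G$ and $h$ is Lipschitz, there are constants $c$ and $c'$ such that, for all $x\in H$,
\[|x|_H\leq c\,|x|_G=c\,|h(\varphi(x))|_G\leq c'\,|\varphi(x)|_\Gamma.\]
So $\varphi$ maps $H$ isomorphically onto an undistorted subgroup of $\Gamma$. By (C1), $H$ belongs to $\mathcal{C}$, which is again a contradiction.
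\end{proof}

\begin{rque}
Suppose moreover that all finitely generated subgroups of $\Gamma$ are hyperbolic. Run the same proof with ``bad'' meaning ``finitely generated and not hyperbolic''. In case (2), the injectivity of $\varphi$ already gives a contradiction. Hence all finitely generated subgroups of $G$ are hyperbolic, as shown in \cite{And20}.
\end{rque}

\subsection{Being hyperbolic and cubulable}

Where \cite{And20} uses a combination theorem of Hsu and Wise, we quote the following stronger results. They play no role elsewhere in the paper.

\begin{te}[Haglund, Agol, Wise]\label{AW}
Let $H$ be a hyperbolic group.
\begin{enumerate}
\item If $H$ is cubulable, so are its quasi-convex subgroups \cite{Hag08}.
\item If a subgroup of finite index in $H$ is cubulable, so is $H$ \textup{(\cite{Wis21}, Lemma 7.14)}.
\item If $H$ is cubulable, it is virtually compact special \textup{(\cite{Ago13}, Theorem 1.1)}.
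\item If $H$ acts cocompactly on a tree whose vertex and edge stabilizers are quasi-convex and virtually compact special, then $H$ is virtually compact special \textup{(\cite{Wis21}, Theorem 13.3)}.
\end{enumerate}
\end{te}

\begin{proof}[Proof of Theorem \ref{cube}]
We apply Theorem \ref{class} to the class of cubulable hyperbolic groups. Condition (C1) is (1). Condition (C2) follows from (2), since finitely generated free groups and closed hyperbolic surface groups are cubulable, and a geometric action may have finite kernel. For (C3), pass to a cocompact invariant subtree. By (3) and (4), the group is virtually compact special. It is therefore virtually cubulable, hence cubulable by (2).
\end{proof}

If $\Gamma$ is hyperbolic and $\ThAE(\Gamma)=\ThAE(G)$, then $G$ is hyperbolic and the two groups play symmetric roles. So each is cubulable if and only if the other is.

\subsection{Being a subgroup of a hyperbolic group}

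Here $\Gamma$ is an arbitrary subgroup of $\Omega$. We work with larger pieces of the JSJ splitting than its vertex groups.

\begin{de}
Let $A$ be as in Section \ref{jsj}. Remove from the graph of groups $T_A/A$ the QH vertices and the open edges incident to them. The fundamental groups of the remaining connected components, viewed as subgroups of $A$, are the \emph{blocks} of $A$.
\end{de}

The following substitute for Proposition \ref{key} is proved in Section \ref{twists}.

\begin{prop}\label{block}
Let $L$ be a finitely generated subgroup of $G$, let $A$ be a one-ended factor of $L$ that does not embed into $\Omega$, and let $P$ be a block of $A$. Then some non-injective homomorphism $L\to G$ is injective on $P$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $\mathcal{L}$ be the set of finitely generated subgroups of $G$ that embed into no hyperbolic group. Suppose that $G\in\mathcal{L}$, and let $L\in\mathcal{L}$ be given by Lemma \ref{dcc}. By the normal form theorem, enlarging the vertex groups of a graph of groups, while keeping its edge groups, produces an overgroup of its fundamental group.

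If each one-ended factor of $L$ embedded into a hyperbolic group, we could enlarge the Stallings--Dunwoody splitting of $L$ to a graph of hyperbolic groups with finite edge groups. Its fundamental group would be hyperbolic by Theorem \ref{BF}. So some one-ended factor $A$ belongs to $\mathcal{L}$.

In $T_A/A$, collapse to a point each of the components that define the blocks. Every remaining edge has a QH endpoint. Suppose that each block embeds into a hyperbolic group, and enlarge it to such a group. The QH vertex groups and their incident edge groups are unchanged, so (J3) holds in the new Bass--Serre tree. Every segment of length $3$ has a QH vertex in its interior, and so has finite stabilizer. By Theorem \ref{BF}, $A$ embeds into a hyperbolic group, which is false. So some block $P$ of $A$ embeds into no hyperbolic group.

By Proposition \ref{block}, there is a non-injective homomorphism $L\to G$ whose image contains a copy of $P$, and therefore belongs to $\mathcal{L}$. This contradicts the choice of $L$.
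\end{proof}

\section{From Dehn twists to injectivity on a block}\label{twists}

It remains to prove Proposition \ref{block}, which was used only for Theorem \ref{sub}.

\subsection{A preliminary lemma}

We recall the standard calculus of twists (compare \cite{Lev05}). Let $P$ be the fundamental group of a finite graph of groups $Y$. Orient each edge, and choose a maximal subtree $Y_0$. Then $P$ is generated by the vertex groups $P_v$ and by one element $t_e$ for each edge, with $t_e=1$ for $e$ in $Y_0$. If $e$ goes from $u$ to $w$, its group satisfies $P_e\subset P_u$ and $t_e^{-1}P_et_e\subset P_w$.

\begin{de}
Let $f,f':P\to X$ be homomorphisms, and let $z=(z_e)$ be a family of elements of $X$. We say that $f'$ is a \emph{$z$-twist} of $f$ if there are elements $g_v\in X$ such that
\[f'_{|P_v}=\iota_{g_v}\circ f_{|P_v}\qquad\text{and}\qquad f'(t_e)=g_u\,z_e\,f(t_e)\,g_w^{-1}\]
for every vertex $v$ and every edge $e$, where $e$ goes from $u$ to $w$.
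\end{de}

\begin{lemme}\label{twist}
Let $f,f':P\to X$ be homomorphisms.
\begin{enumerate}
\item If $f'$ agrees with $f$ up to conjugation on each $P_v$, then $f'$ is a $z$-twist of $f$ for some $z$ such that each $z_e$ centralizes $f(P_e)$.
\item For a given $z$, any two $z$-twists of $f$ are conjugate.
\item Let $c=(c_e)$, with $c_e$ in the center of $P_e$. There is an automorphism $\tau_c$ of $P$ such that, whenever $f'$ is a $z$-twist of $f$, the map $f'\circ\tau_c$ is an $(f(c_e)z_e)$-twist of $f$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) Choose conjugators $g_v$, and define $z_e$ by the formula for $f'(t_e)$. For $a\in P_e$, computing $f'(t_e^{-1}at_e)$ in two ways gives $z_e^{-1}f(a)z_e=f(a)$.

(2) For $e$ in $Y_0$, the formula reads $g_w=g_uz_e$. So $z$ determines the family $(g_v)$ up to left multiplication by a single element, and determines $f'$ up to conjugation by that element.

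(3) Choose elements $h_v\in P$ such that $h_w=h_uc_e$ for each edge $e$ of $Y_0$. Let $\tau_c=\iota_{h_v}$ on $P_v$, and let $\tau_c(t_e)=h_uc_et_eh_w^{-1}$. Since $c_e$ centralizes $P_e$, this respects the relations of $P$, and defines a $c$-twist of the identity. If $f'$ is a $z$-twist of $f$ with conjugators $g_v$, then substitution shows that $f'\circ\tau_c$ is an $(f(c_e)z_e)$-twist of $f$ with conjugators $f'(h_v)g_v$. In particular, $\tau_c\circ\tau_{c^{-1}}$ and $\tau_{c^{-1}}\circ\tau_c$ are twists of the identity by the trivial family. They are inner by (2), so $\tau_c$ is an automorphism.
\end{proof}

\subsection{Proof of Proposition \ref{block}}

Let $Y$ be the graph of groups that defines the block $P$. For each edge $e$ of $Y$, let $C_e$ be the centralizer of $P_e$ in $G$, and let $Z_e=C_e\cap P_e$ be the center of $P_e$. By (J1), $P_e$ contains an element $g$ of infinite order. Both $P_e$ and $C_e$ lie in $E(g)$, and $P_e$ has finite index in $E(g)$ by Proposition \ref{vc}. So $Z_e$ is a central subgroup of finite index in $C_e$. Choose $k\geq1$ such that $y^k\in Z_e$ for all $e$ and all $y\in C_e$. As $Z_e$ is finitely generated and abelian, the subgroup $Z'_e=\{c^k\mid c\in Z_e\}$ also has finite index in $C_e$.

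Let $\sigma\in\Mod(A)$. By Lemma \ref{twist}(1), $\sigma_{|P}$ is a $z(\sigma)$-twist of the inclusion $P\to A$, for some family with $z_e(\sigma)\in C_e\cap A$. Since $\prod_eZ'_e$ has finite index in $\prod_eC_e$, there are $\sigma_1,\ldots,\sigma_m\in\Mod(A)$ such that, for every $\sigma\in\Mod(A)$, we can write
\begin{equation}\label{coset}
z_e(\sigma)=c_e^k\,z_e(\sigma_j)\quad\text{for all }e,
\end{equation}
for some index $j$ and some elements $c_e\in Z_e$. Let $F$ be given by Theorem \ref{short}, and consider the following statement about a group $X$.
\begin{itemize}
\item[$(\ast\ast)$] For every homomorphism $f:L\to X$, there are a homomorphism $f':L\to X$ that kills an element of $F$, an index $j\leq m$, and elements $y_e\in X$ centralizing $f(P_e)$, such that $f'_{|P}$ is a $\big(y_e^kf(z_e(\sigma_j))\big)$-twist of $f_{|P}$.
\end{itemize}

This holds for $X=\Gamma$. Indeed, $f_{|A}$ is not injective, so $f\circ\sigma$ kills an element of $F$ for some $\sigma\in\Mod(A)$. Extend $\sigma$ to $L$ by Remark \ref{extend}, choose $j$ and $c_e$ as in \eqref{coset}, and take $f'=f\circ\sigma$ and $y_e=f(c_e)$.

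The groups $P_v$ and $P_e$ are finitely generated. So, as in the proof of Proposition \ref{key}, a single $\forall\exists$-sentence expresses $(\ast\ast)$ in $\Gamma$ and in $G$. Its universal variables describe $f$, and its existential variables describe $f'$, the $y_e$ and the conjugators $g_v$. Hence $(\ast\ast)$ holds for $X=G$.

Apply it to the inclusion of $L$ into $G$. We obtain a non-injective homomorphism $f':L\to G$ such that $f'_{|P}$ is a $(y_e^kz_e(\sigma_j))$-twist of the inclusion of $P$, with $y_e\in C_e$. By the choice of $k$, the family $c=(y_e^k)$ lies in $\prod_eZ_e$. By Lemma \ref{twist}(3), $\sigma_j\circ\tau_c$ is a twist of the inclusion by the same family as $f'_{|P}$. By Lemma \ref{twist}(2), these two homomorphisms are conjugate in $G$. Since $\sigma_j\circ\tau_c$ is injective, so is $f'_{|P}$. \qed

\end{document}
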